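# Exact modes and a canonical vacuum for inflation with minimum length

Claude

*Autonomous unpublished manuscript*

**Abstract.** When a minimum length $\sqrt\beta$ is built into inflation through generalized uncertainty relations, each mode is created at a singular point of its equation of motion. Exact solutions have been available as Frobenius series for de Sitter and power-law inflation, but the spectra were known only numerically or in order of magnitude, and no preferred vacuum was known. Here we solve the mode equation for a general inflationary expansion history by a factorially convergent series of Coulomb waves. We find complete initial data at the creation time and express the power spectrum through them in closed form, up to errors of order $\sigma^2=\beta H^2$. The state used in earlier numerical work gives an effect of order $\sigma\ln(1/\sigma)$, which explains its anomalous scaling. Finally, we show that de Sitter space and power-law inflation with $\epsilon<1/3$ possess a canonical vacuum for every $\sigma$. This state is adiabatic to all orders. Its de Sitter spectrum is a ratio of Gamma functions, with a relative error of at most $1/750$ for all $\sigma$.

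## 1 Introduction

The fluctuations seen in the cosmic microwave background may have started with wavelengths near the shortest length that nature allows. Their spectrum would then depend on how modes evolve near that length, and on the state in which they begin. A departure from the adiabatic vacuum generally produces oscillations in the spectrum [1, 2], but their size and phase can only be calculated in a definite model.

Kempf [3] obtained such a model from uncertainty relations with a minimum position uncertainty $\sqrt\beta$. Kempf and Niemeyer [4] estimated that its corrections are of order $\sigma^2=\beta H^2$ if the modes reach the adiabatic vacuum. They asked whether some regularity condition enforces this. Easther, Greene, Kinney and Shiu [5, 6] chose a state near the creation time and evolved it numerically. They found a larger effect, scaling as $\beta^n$ with an exponent that drifts slowly between about $0.45$ and $0.5$. Further numerical work and an analysis of the ambiguities in the action followed in [7, 8].

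Kempf and Lorenz [9] solved the exact mode equation for de Sitter and power-law inflation by Frobenius series about the creation time. They observed that the value and derivative of a mode at that time do not determine it. Their series converge slowly at late times and were not turned into a formula for the spectrum. They closed by asking whether the solution space contains a distinguished vacuum, and how close it would be to the adiabatic one.

Later analytic results concern other models. Palma and Patil [10] changed the operator ordering and obtained a different mode equation, which has elementary solutions in de Sitter space. A covariant cutoff was studied in [11] and recently, nonperturbatively in de Sitter space, in [12]. These works treat slow roll by letting $H$ vary in the de Sitter result.

Here we return to the model of [3, 9] and make no such approximation. We solve it for a general inflationary background (Sec. 3), find the missing initial datum (Sec. 4), and calculate the spectrum that results from any initial condition (Sec. 5). This accounts analytically for the scaling found in [5] (Sec. 6). We then answer the vacuum questions of [4, 9] for de Sitter and power-law inflation (Sec. 7).

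## 2 Mode generation with a minimum length

### 2.1 The mode equation

We write $k$ for the decoupling momentum $\tilde k$ of [3, 9] and use the physical field $\Phi=\phi_{\tilde k}/a^3$. Define $y\in(0,1]$ by

$$
y\,e^{-y^2/2}=\sqrt\beta\,k/a. \tag{1}
$$

The variable $\tau$ of [9] is $-y^2$. A mode is created at $y=1$, and $y\to0$ in the infinite future. In conformal time $\eta$, the Lagrangian of [3] is

$$
\mathscr L=\frac M2\left(|\partial_\eta\Phi|^2-\mu|\Phi|^2\right),\qquad
M=\frac{a^2e^{3y^2/2}}{1-y^2},\qquad
\mu=\frac{a^2y^2}{\beta(1-y^2)^2}. \tag{2}
$$

With $\Pi=M\partial_\eta\Phi$, the Wronskian condition and the power spectrum read

$$
\Phi\bar\Pi-\bar\Phi\Pi=i,\qquad P=\frac{k^3}{2\pi^2}\lim_{y\to0}|\Phi|^2. \tag{3}
$$

As in [9], this describes tensor modes. For power-law inflation it also describes scalar modes, up to normalization.

### 2.2 The backgrounds

We allow any flat expanding background for which

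$$
\epsilon=-\frac{d\ln H}{d\ln a}\quad\text{is continuous and}\quad 0\le\epsilon\le\epsilon_0<1. \tag{4}
$$

Along a given mode we regard $\sigma=\sqrt\beta H$ as a function of $y$, with value $\sigma_c$ at creation. Equation (1) gives $d\ln a=-(1-y^2)\,dy/y$, so that

$$
\frac{d\ln\sigma}{dy}=\epsilon\,\frac{1-y^2}{y},\qquad \sigma_c\,y^{\epsilon_0}\le\sigma\le\sigma_c. \tag{5}
$$

In particular, $\sigma/\sigma_c=1+O((1-y)^2)$ near creation.

## 3 Solving the mode equation

### 3.1 Transformation to Coulomb form

Since $\sqrt\mu\,d\eta=-dy/\sigma$, the phase accumulated since creation and the phase still to come are

$$
\xi=\int_y^1\frac{dy}{\sigma},\qquad \theta=\int_0^y\frac{dy}{\sigma},\qquad \xi+\theta=\theta_c. \tag{6}
$$

With $\xi$ as time, the equations of motion become

$$
\Phi_\xi=\frac{\Pi}{Z},\qquad \Pi_\xi=-Z\Phi,\qquad
Z=M\sqrt\mu=\frac{\beta k^3e^{3y^2}}{y^2(1-y^2)^2}. \tag{7}
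$$

We now exchange the field for its momentum, as in the duality of [13], and set

$$
v=Z^{-1/2}\Pi,\qquad \Phi=-Z^{-1}\partial_\xi\big(Z^{1/2}v\big). \tag{8}
$$

Equations (7) and (3) turn into

$$
v_{\xi\xi}+(1-U)v=0,\qquad \operatorname{Im}(\bar v v_\xi)=-\tfrac12, \tag{9}
$$

where $U=Z^{1/2}(\sigma\partial_y)^2Z^{-1/2}$. The function $Z^{-1/2}$ is proportional to $(y-y^3)e^{-3y^2/2}$, whose first two derivatives are $(1-6y^2+3y^4)e^{-3y^2/2}$ and $(-15y+30y^3-9y^5)e^{-3y^2/2}$. Using (5), we obtain on every background

$$
U=\sigma^2\left[\frac{\epsilon}{y^2}-21-6\epsilon+(9+3\epsilon)y^2+\frac{6}{1-y^2}\right]. \tag{10}
$$

The frictionless equation of [9] has a double pole at creation. Here only a simple pole is left:

$$
v_{\xi\xi}+\left(1-\frac{2b}{\xi}-Q\right)v=0,\qquad b=\tfrac32\sigma_c,\qquad Q=U-\frac{3\sigma_c}{\xi}, \tag{11}
$$

with $Q$ bounded near $\xi=0$. Mode creation is thus an $s$-wave Coulomb problem, whose strength depends only on the Hubble rate at that moment.

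### 3.2 The Coulomb waves

For $Q=0$, equation (11) is solved by the outgoing Coulomb wave [14, §§33.2, 13.4]

$$
f(\xi)=\frac{e^{i\xi}}{|\Gamma(1+ib)|}\int_0^\infty e^{-s}s^{ib}(2\xi+is)^{-ib}\,ds,\qquad \operatorname{Im}(\bar ff')=1. \tag{12}
$$

Since $|(2\xi+is)^{-ib}|\le e^{\pi b/2}$, we have

$$
|f(\xi)|\le f(0)=\frac1C,\qquad C^2=\frac{3\pi\sigma_c}{e^{3\pi\sigma_c}-1}. \tag{13}
$$

To differentiate (12) near $\xi=0$ we use [14, §13.2(iii)]

$$
\int_0^\infty e^{-s}s^{ib}(s+z)^{-1-ib}ds=-\ln z-\psi(1+ib)-2\gamma+o(1)
$$

at $z=-2i\xi$. Here $\psi$ is the digamma function and $\gamma$ is Euler's constant. This gives

$$
f'(\xi)/f(0)=2b\ln2\xi+2b\left[\operatorname{Re}\psi(1+ib)+2\gamma\right]+iC^2+o(1). \tag{14}
$$

For $\xi\ge1$ and $b\le1$, we instead take $(2\xi)^{-ib}$ out of the integral and use $(1+is/2\xi)^{-ib}=1+O(bs/\xi)$. Then

$$
(f,f')=(1,i)\,e^{i\chi_f}+O(b/\xi),\qquad \chi_f=\xi-b\ln2\xi+\arg\Gamma(1+ib). \tag{15}
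$$

### 3.3 The exact solutions

Variation of constants in (11) leads to the series

$$
v=\sum_{n=0}^\infty v_n,\qquad v_0=c_1\bar f+c_2f,\qquad
v_{n+1}(\xi)=\int_0^\xi\operatorname{Im}\big[f(\xi)\bar f(s)\big]\,Q(s)\,v_n(s)\,ds. \tag{16}
$$

By (13) and induction,

$$
|v_n(\xi)|\le\frac{|c_1|+|c_2|}{C}\,\frac{(J/C^2)^n}{n!},\qquad J=\int_0^\xi|Q|\,d\xi. \tag{17}
$$

To bound $J$, we split

$$
Q=\frac{\epsilon\sigma^2}{y^2}-\sigma^2\left[21-9y^2+\epsilon(6-3y^2)-\frac3{1+y}\right]-3\left[\frac{\sigma_c}{\xi}-\frac{\sigma^2}{1-y}\right].
$$

By (5), $d(\sigma/y)/dy\le-(1-\epsilon_0)\sigma/y^2$, so the first term contributes at most $\epsilon_0\sigma/[(1-\epsilon_0)y]$. The second contributes at most $(18+5\epsilon_0-3\ln2)\sigma_c<21\sigma_c$. The last bracket is nonnegative, because $\xi\le(1-y)/\sigma$. Its contribution is therefore

$$
3\sigma_c\ln\frac{\sigma_c\xi}{1-y}+3\int_y^1\frac{\sigma_c-\sigma}{1-y}\,dy\;\le\;3\sigma_c\ln\frac1{1-\epsilon_0}+3\sigma_c,
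$$

where we used $\sigma\ge\sigma_cy^{\epsilon_0}$. Altogether,

$$
J\le\sigma_c\left(24+3\ln\frac1{1-\epsilon_0}\right)+\frac{\epsilon_0}{1-\epsilon_0}\,\frac{\sigma}{y}. \tag{18}
$$

Hence (16) converges uniformly from creation to any finite time. *It is the exact general solution on every background satisfying (4).*

Note that $\sigma/y\le aH/k$. For small $\sigma_c$ and $\epsilon_0$ we thus have $J=O(\sigma_c+\epsilon_0)$ all the way to horizon crossing. In de Sitter space, $J\le24\sigma$ up to and including the infinite future. The convergence improves as $\sigma_c$ decreases, whereas a Frobenius series must then reproduce of order $1/\sigma_c$ oscillations.

## 4 Initial conditions

The terms with $n\ge1$ in (16) sum to $O(\xi)$, with derivative $O(\xi\ln\xi)$. By (14), every solution therefore has the finite limits

$$
v(0)\qquad\text{and}\qquad\lim_{\xi\to0}\left[v_\xi-3\sigma_cv(0)\ln2\xi\right].
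$$

They determine $c_1$ and $c_2$, because $C^2\neq0$. Such logarithmically subtracted boundary values are familiar from the Coulomb Hamiltonian [15].

The Wronskian condition forces $v(0)\ne0$. A vacuum is therefore specified by the single complex number

$$
\lambda=\lim_{\xi\to0}\left[\frac{v_\xi}{v}-3\sigma_c\ln2\xi\right],\qquad \operatorname{Im}\lambda<0. \tag{19}
$$

Every such $\lambda$ occurs, and we may fix the phase by $v(0)=|2\operatorname{Im}\lambda|^{-1/2}$. The auxiliary matching time of [9] is no longer needed.

To translate back to the field, we use $Z^{-1/2}\propto\xi\,[1+\tfrac32\sigma_c\xi+O(\xi^2)]$ in (8) and in $\Phi_\xi=Z^{-1/2}v$. This yields

$$
\Phi=\Phi_c\left[1+\frac{\xi^2}{2}+\left(\sigma_c\ln2\xi-\frac{5\sigma_c}{6}+\frac\lambda3\right)\xi^3+o(\xi^3)\right],\qquad\Phi_c\ne0. \tag{20}
$$

Since $\xi\propto\sqrt{\eta-\eta_c}$ near the creation time $\eta_c$, neither $\Phi$ nor $\partial_\eta\Phi$ depends on $\lambda$ there once $\Phi_c$ is given. This is the degeneracy observed in [9].

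On the basis of an approximate equation, it was suggested in [4] that analyticity of $|\phi|^2$ at creation might select the vacuum. Equation (20) rules this out for the exact equation: every normalized mode has a nonzero $\xi^3\ln\xi$ term in $|\Phi|^2$.

A natural reference mode $v_C$ is given by (16) with $v_0=\bar f/\sqrt2$. We call it the Coulomb mode. By (14), its initial datum is

$$
\lambda_C=3\sigma_c\left[\operatorname{Re}\psi\big(1+\tfrac32i\sigma_c\big)+2\gamma\right]-iC^2
=-i+3\sigma_c\left(\gamma+\tfrac{i\pi}2\right)+O(\sigma_c^2). \tag{21}
$$

Comparing boundary values, the mode with datum $\lambda$ is exactly $v=\mathcal Av_C+\mathcal B\bar v_C$, where

$$
\mathcal A=\frac{\bar\lambda_C-\lambda}{2iC\sqrt{|\operatorname{Im}\lambda|}},\qquad
\mathcal B=\frac{\lambda-\lambda_C}{2iC\sqrt{|\operatorname{Im}\lambda|}},\qquad|\mathcal A|^2-|\mathcal B|^2=1. \tag{22}
$$

## 5 From the creation time to the power spectrum

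We now let $\sigma_c\to0$. We assume that (4) holds for all $a$ and that the first three derivatives of $\epsilon$ with respect to $\ln a$ are bounded. The error constants depend only on these bounds and on $\epsilon_0$. No slow-roll expansion is made.

We will match two solutions at $y=1/2$, where the phases $\xi_m$ and $\theta_m$ are both of order $1/\sigma_c$. For the Coulomb mode, Appendix A gives at that point

$$
\sqrt2\,(v_C,\partial_\xi v_C)=(1,-i)\exp\left[-i\chi_f(\xi_m)+\frac i2\int_0^{\xi_m}Q\,d\xi\right]+O(\sigma_c^2). \tag{23}
$$

The second solution is fixed at late times. Without a cutoff, on the same background, (9) holds with $\theta=k|\eta|$ and potential $U_0(\theta)=\epsilon a^2H^2/k^2$. Let $h/\sqrt2$ be the Bunch–Davies solution of that equation, and let $P_0$ be its power spectrum. We choose its phase so that the frozen field amplitude is real. For large $\theta$,

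$$
(h,h_\theta)=(1,i)\,e^{i\chi_h}+O(\theta^{-2}),\qquad\chi_h=\theta-\delta_0+\frac12\int_\theta^\infty U_0\,d\theta. \tag{24}
$$

The constant $\delta_0$ belongs to the ordinary theory. For constant $\epsilon$, $h$ is a Hankel mode and $\delta_0=\pi\epsilon/[2(1-\epsilon)]$.

Put $R=U(\theta)-U_0(\theta)$. Appendix B shows that (9) has a solution $v_A$ with the same frozen amplitude as the Bunch–Davies mode, and that at $y=1/2$

$$
\sqrt2\,(v_A,\partial_\xi v_A)=(1,-i)\exp\left[i\chi_h(\theta_m)-\frac i2\int_0^{\theta_m}R\,d\theta\right]+O(\sigma_c^2). \tag{25}
$$

Comparing (23) with (25), we find $v_C=[e^{-i\Delta}+O(\sigma_c^2)]\,v_A+O(\sigma_c^2)\,\bar v_A$, where

$$
\Delta=\theta_c-\delta_0-\tfrac32\sigma_c(\ln2\xi_m+\gamma)
+\frac12\left[\int_{\theta_m}^\infty U_0\,d\theta-\int_0^{\theta_m}R\,d\theta-\int_0^{\xi_m}Q\,d\xi\right]. \tag{26}
$$

The frozen amplitude of a general mode is thus the Bunch–Davies amplitude times $\mathcal Ae^{-i\Delta}+\mathcal Be^{i\Delta}+O(\sigma_c^2|\mathcal A|)$. Inserting (22) gives the map from initial conditions to the spectrum, uniformly in $\lambda$:

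$$
\boxed{\;\frac P{P_0}=\frac{\left|(\lambda-\operatorname{Re}\lambda_C)\sin\Delta+C^2\cos\Delta\right|^2}{C^2\,|\operatorname{Im}\lambda|}+O\big(\sigma_c^2|\mathcal A|^2\big).\;} \tag{27}
$$

The bracket in (26) is $O(\sigma_c)$, so $\Delta=\theta_c-\delta_0+O(\sigma_c\ln\sigma_c)$. In de Sitter space the integrals are elementary, and

$$
\Delta=\frac1\sigma+9\sigma-\frac{3\sigma}2\left(\ln\frac4\sigma+\gamma\right). \tag{28}
$$

Equation (27) describes oscillations of amplitude $2|\mathcal{AB}|$. Their leading phase $2\theta_c$ advances at the rate $2\int_0^1\epsilon\,dy/\sigma$ per unit of $\ln k$. They are absent through first order precisely when $\lambda=\lambda_C+o(\sigma_c)$. In particular, the condition $\lambda=\lambda_C$, which refers only to the Hubble rate at creation, gives $P/P_0=1+O(\sigma_c^2)$ on all these backgrounds.

## 6 Comparison with the numerical results of Easther *et al.*

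In de Sitter space, put $Y=1-\eta/\eta_c$ and $A=1/(4\sigma^2)+1/2$. The state evolved in [5] is the exact solution with the early behaviour given in Eqs. (18) and (23) of that paper:

$$
a\Phi\propto\big(1+2i\sqrt{AY}\big)e^{-2i\sqrt{AY}}\left[1+(2A-1)Y^{3/2}\big(\ln Y-\tfrac23\big)\right]+O(Y^2\ln Y). \tag{29}
$$

We have $a\propto1/(1-Y)$ and, from (1), $Y=\sigma^2\xi^2+\sigma^3\xi^3/3+O(\xi^4)$. Hence

$$
\Phi\propto1+\frac{\xi^2}2+\left[\sigma\ln(\sigma\xi)-\frac\sigma6-\frac i3(1+2\sigma^2)^{3/2}\right]\xi^3+o(\xi^3).
$$

Comparison with (20) identifies this state exactly:

$$
\lambda=3\sigma\ln\frac\sigma2+2\sigma-i(1+2\sigma^2)^{3/2}. \tag{30}
$$

Let $L=\ln(2/\sigma)+\gamma-\tfrac23$. Then $\lambda-\lambda_C=-3\sigma(L+i\pi/2)+O(\sigma^2)$, and (22), (27) and (28) give

$$
\begin{aligned}
|\mathcal B|&=\tfrac32\,\sigma\sqrt{L^2+\pi^2/4}+O(\sigma^2L),\\
\frac P{P_0}&=1-3\sigma\left[L\sin\frac2\sigma+\frac\pi2\cos\frac2\sigma\right]+O(\sigma^2L^2).
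\end{aligned} \tag{31}
$$

The effect is therefore of order $\sigma\ln(1/\sigma)$. If the leading term of $|\mathcal B|$ is fitted locally by a power of $\beta$, the exponent is

$$
n_{\rm eff}=\frac12\left(1-\frac{L}{L^2+\pi^2/4}\right). \tag{32}
$$

This is about $0.45$ at $\sigma=10^{-4}$ and rises slowly towards $1/2$ as $\sigma\to0$. It accounts for the range and drift of the exponent that [5] reported for the negative frequency coefficient.

The enhancement comes from the scale of the logarithm in (29). That logarithm is normalized at $Y\sim1$, whereas the mode becomes adiabatic already at $Y\sim\sigma^2$.

## 7 A canonical vacuum

### 7.1 Continuation to imaginary scale factor

Without a cutoff, the Bunch–Davies vacuum can be characterized by Euclidean regularity, an idea that goes back to [16]. It may seem that this is impossible for a mode with a finite past. However, the creation singularity lies on the real $y$ axis, and the imaginary axis avoids it.

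Let $\epsilon$ be constant, with $0\le\epsilon<1/3$. Then $\sigma=\sigma_0(ye^{-y^2/2})^\epsilon$ with $\sigma_0=e^{\epsilon/2}\sigma_c$, and the mode equation is holomorphic for $\operatorname{Im}y>0$. On the ray $y=it$ the scale factor is imaginary; in de Sitter space this ray is imaginary conformal time. Put

$$
S=\sigma_0\big(te^{t^2/2}\big)^\epsilon,\qquad r=\int_0^t\frac{dt}{S}\in(0,r_\infty),\qquad\zeta=e^{-i\pi\epsilon}.
$$

Then $\theta=e^{i\pi(1-\epsilon)/2}r$, and (9) and (10) become

$$
-v_{rr}+(V+\zeta)v=0,\qquad
V=S^2\left[\frac\epsilon{t^2}+15+6\epsilon+(9+3\epsilon)t^2+\frac{6t^2}{1+t^2}\right]>0. \tag{33}
$$

The kinetic term of the action is $\tfrac12\int Z^{-1}\Pi^2\,d\xi=\tfrac12\int v^2d\xi$. We define the *canonical mode* $v_E$ by requiring that it converge absolutely at the Euclidean end:

$$
\int^{r_\infty}|v_E|^2\,dr<\infty. \tag{34}
$$

We must show that this selects exactly one solution up to a factor, and that this solution has positive norm on the real axis.

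### 7.2 Existence, uniqueness and positivity

Near $r=0$ we have $V=(\alpha^2-\tfrac14)/r^2+O(1)$, with

$$
\alpha=\frac{1+\epsilon}{2(1-\epsilon)}\in\left[\tfrac12,1\right).
$$

Iteration about the two powers $r^{1/2\mp\alpha}$ converges because $\alpha<1$. It shows that every solution is a combination of these powers up to $O(r^{5/2-\alpha})$. This expansion may be differentiated, and it holds throughout $0\le\arg y\le\pi/2$.

If $\zeta$ is replaced by zero, (33) has the explicit solutions

$$
p=t(1+t^2)e^{3t^2/2}\propto Z^{-1/2},\qquad u\propto p\int_r^{r_\infty}p^{-2}dr.
$$

The function $u$ is square integrable, while $p$ is not square integrable at $r_\infty$. By Weyl's alternative [17], $r_\infty$ is thus a limit point end. This means that for any $\zeta$ at most one solution, up to a factor, obeys (34). It also means that the Wronskian of any two functions in the maximal domain vanishes at $r_\infty$.

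The integral in $u$ is proportional to $\int_t^\infty t^{-2-\epsilon}E\,dt$, with $E=e^{-(3+\epsilon/2)t^2}(1+t^2)^{-2}<1$. For small $t$ this equals

$$
\frac{t^{-1-\epsilon}}{1+\epsilon}-\int_0^\infty t^{-2-\epsilon}(1-E)\,dt+O(t^{1-\epsilon}).
$$

We can therefore normalize $u=r^{1/2-\alpha}-m_0r^{1/2+\alpha}+\dots$ with $m_0>0$.

Let $T\ge0$ be the Friedrichs extension of $-\partial_r^2+V$ in $L^2(0,r_\infty)$. Its domain excludes the behaviour $r^{1/2-\alpha}$ at the origin. Hence

$$
v_E=u-\zeta(T+\zeta)^{-1}u=r^{1/2-\alpha}-m\,r^{1/2+\alpha}+\dots \tag{35}
$$

is a nonzero solution of (33) and (34), and this defines the number $m$. Existence and uniqueness follow.

To locate $m$, put $w=v_E-u$, so that $Tw=-\zeta v_E$. We integrate the derivative of the Wronskian of $u$ and $v_E$, and then use $u=\bar v_E-\bar w$:

$$
2\alpha(m-m_0)=\zeta\int u\,v_E\,dr=\zeta\|v_E\|^2+\langle w,Tw\rangle. \tag{36}
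$$

Thus $m$ is a combination of $1$ and $\zeta$ with positive coefficients. In particular $m\ne0$ and $-\pi\epsilon\le\arg m\le0$. Rotating (35) back to real $\theta$ gives $v_E\propto\theta^{1/2-\alpha}+\kappa\,\theta^{1/2+\alpha}+\dots$, where

$$
\kappa=i\,m\,e^{-i\pi\epsilon/2},\qquad\operatorname{Im}\kappa\ge|m|\cos\frac{3\pi\epsilon}2>0. \tag{37}
$$

For this solution $\operatorname{Im}(\bar vv_\theta)=2\alpha\operatorname{Im}\kappa>0$, which is the sign that (9) requires. *Condition (34) therefore defines a unique vacuum for every value of $\sigma_c$.*

At late times $Z\sim a^2k$ and $\theta\sim k|\eta|$. By (8), the frozen amplitude is then the coefficient of $\theta^{1/2-\alpha}$ times a factor that does not depend on $\beta$. The Bunch–Davies solution $\sqrt\theta H^{(1)}_\alpha(\theta)$ has $\operatorname{Im}\kappa=\pi/[4^\alpha\alpha\Gamma(\alpha)^2]$. After normalizing both modes, we obtain the exact spectrum

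$$
\frac{P_E}{P_0}=\frac{\pi}{4^\alpha\alpha\,\Gamma(\alpha)^2\operatorname{Re}\big(me^{-i\pi\epsilon/2}\big)}. \tag{38}
$$

### 7.3 Comparison with the WKB solution

Fix $y_1\in(0,1)$ and let $\sigma_0\to0$. As functions of $y$, both $\Theta=\sigma_0\theta$ and $U/\sigma_0^2$ are independent of $\sigma_0$. Consider the path that runs from $y=i$ down to $iy_1$ and then along the circle $y=y_1e^{i\varphi}$ to $y_1$. On this path $\operatorname{Im}\Theta$ decreases. This is clear on the straight part, and on the arc

$$
\frac{d\operatorname{Im}\Theta}{d\varphi}=\operatorname{Re}\big(y^{1-\epsilon}e^{\epsilon y^2/2}\big)\ge0,
$$

because the argument $(1-\epsilon)\varphi+\tfrac\epsilon2y_1^2\sin2\varphi$ lies between $0$ and $\varphi$.

Olver's theorem [18, Ch. 10, Thm. 3.1] applies on any compact path that avoids the singularities and on which $\operatorname{Im}\Theta$ is monotonic. It provides exact solutions $v_\pm$ which, together with their derivatives, agree with the WKB series $e^{\pm i\Theta/\sigma_0}(1+\dots)$ to any prescribed order in $\sigma_0$. Write $v_E=c_+v_++c_-v_-$.

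Since $r_\infty$ is a limit point end, $v_E$ agrees near it with an element of the domain of $T$. We may therefore integrate (33) by parts without a boundary term there:

$$
-\operatorname{Re}(\bar v_E\,\partial_rv_E)=\int_r^{r_\infty}\left[|\partial_rv_E|^2+(V+\cos\pi\epsilon)|v_E|^2\right]dr>0. \tag{39}
$$

At $y=i$ we have $\partial_rv_-=e^{-i\pi\epsilon/2}v_-[1+O(\sigma_0)]$, so $v_-$ alone would give the opposite sign. It follows that $|c_-v_-/c_+v_+|$ stays bounded at $y=i$ as $\sigma_0\to0$. At $y_1$ this ratio is then $O(e^{-2\operatorname{Im}\Theta(i)/\sigma_0})$.

Hence *the canonical vacuum agrees with the adiabatic vacuum to all orders in $\sigma_0$*. Exact states with this property can also be defined by Borel resummation, where summability holds [19]; condition (34) needs no such assumption. Taking $y_1=1/2$ and comparing with (23), we also obtain the initial datum of the canonical vacuum:

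$$
\lambda_E=\lambda_C+O(\sigma_c^2). \tag{40}
$$

### 7.4 The spectrum in de Sitter space

For $\epsilon=0$, equation (38) reads $P_E=(H/2\pi)^2/m$. Equation (33) is now real, and Dirichlet's principle gives

$$
m=\min_{g(0)=1}\int_0^\infty\left[g_r^2+(1+V)g^2\right]dr,\qquad
V=15\sigma^2+9\sigma^4r^2+\frac{6\sigma^4r^2}{1+\sigma^2r^2}. \tag{41}
$$

Since $V$ increases with $\sigma$, the ratio $P_E/P_0$ decreases strictly. It has no oscillations at any value of $\sigma$.

We compare $V$ with the harmonic potential $V_+=15\sigma^2+15\sigma^4r^2$, for which $0\le V_+-V\le6\sigma^6r^4$. The minimizer for $V_+$ is a parabolic cylinder function. Its value and derivative at the origin [14, §12.2] give the minimum

$$
m_+=2\cdot15^{1/4}\sigma\,\frac{\Gamma(z+3/4)}{\Gamma(z+1/4)},\qquad z=\frac{1+15\sigma^2}{4\sqrt{15}\,\sigma^2}.
$$

Let $K^2=1+15\sigma^2$. Then $m\ge K$, and the maximum principle gives $0<v_E\le e^{-Kr}$. Using $v_E$ as a trial function for $V_+$, we find

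$$
0\le m_+-m\le6\sigma^6\int_0^\infty r^4e^{-2Kr}dr=\frac{9\sigma^6}{2K^5}.
$$

For all $\sigma>0$, therefore,

$$
\boxed{\;P_E=\left(\frac H{2\pi}\right)^2\frac{\Gamma(z+1/4)}{2\cdot15^{1/4}\sigma\,\Gamma(z+3/4)}\,(1+\delta),\qquad
0\le\delta\le\frac{9\sigma^6}{2(1+15\sigma^2)^3}\le\frac1{750}.\;} \tag{42}
$$

For small $\sigma$, Stirling's series gives

$$
P_E=\left(\frac H{2\pi}\right)^2\left[1-\frac{15}2\sigma^2+\frac{645}8\sigma^4+O(\sigma^6)\right]. \tag{43}
$$

### 7.5 The spectrum in the power-law case

Let $\sigma_*=\sigma_0^{1/(1-\epsilon)}$ be the value of $\sigma$ at $k=aH$. The expansion of (38) is carried out in Appendix C. It gives $P_E/P_0=1-c(\epsilon)\sigma_*^2+O(\sigma_*^4)$, with

$$
c(\epsilon)=\frac{(15-4\epsilon)(3+\epsilon)}{2(3-\epsilon)}\,(1-\epsilon)^{2\alpha-1}\,\frac{\Gamma(2\alpha+\frac12)\,\Gamma(\alpha+\frac12)}{\Gamma(\alpha+1)}. \tag{44}
$$

This coefficient is exact in $\epsilon$, and $c(0)=15/2$ agrees with (43).

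## 8 Summary and outlook

In terms of the momentum, the creation of a mode is a Coulomb problem on every inflationary background satisfying (4). This extends the exact solutions of [9] to general expansion histories. It also identifies the vacuum with one complex number given at the creation time, from which (27) gives the spectrum.

The estimates of [4] and the numerical results of [5] turn out to describe different states. The state of [5] produces oscillations of order $\sigma\ln(1/\sigma)$. The canonical vacuum produces a suppression of order $\sigma^2$, with the coefficient (44). It is fixed by a regularity condition of the kind sought in [4, 9].

Several questions remain. The canonical vacuum was constructed only for constant $\epsilon<1/3$, that is, for de Sitter space and for scale factors growing as a power greater than three of proper time. On other backgrounds the condition $\lambda=\lambda_C$ is available, but it is adiabatic only up to errors of order $\sigma_c^2$. We have also not treated the alternative actions of [7]. Moreover, since $\Phi_c\neq0$ for every normalized mode, no choice of vacuum removes the divergence of a mode's energy at creation that was found in [9].

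Finally, (34) is a selection principle within the model, and a theory of quantum gravity might prescribe another state. Any such prescription amounts to a value of $\lambda$, whose effect on the spectrum can then be read off from (27).

## Appendix A: A weak potential over a long interval

Let $\varsigma\to0$, fix $s_0\ge1$, and let $s_0\le\ell=O(1/\varsigma)$. Let $f$ solve $f''+(1-W)f=0$ on $(0,\ell]$, with $W$ real and $\operatorname{Im}(\bar ff')=1$. Let $Q$ be real. We assume:

1. On $[s_0,\ell]$, $(f,f')=(1,i)e^{i\chi}+O(s^{-2}+\varsigma/s)$, where $\chi$ is real, $\chi'\ge\frac12$ and $\chi''=O(s^{-2})$.
2. On $[s_0,\ell]$, the functions $Q$, $sQ'$ and $s^2Q''$ are $O(\varsigma^2)$.
3. $\int_0^{s_0}|Q|(1+|f|^2)\,ds=O(\varsigma^2)$.

Write a solution of $v''+(1-W-Q)v=0$ as $(v,v')=A\,(f,f')+B\,(\bar f,\bar f')$. Then

$$
A'=-\tfrac i2Q\left(|f|^2A+\bar f^2B\right),\qquad B'=\tfrac i2Q\left(f^2A+|f|^2B\right).
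$$

Since $\int_0^\ell|Q||f|^2=O(\varsigma)$, there is a unique solution with $(A,B)\to(1,0)$ at $s=0$. One iteration gives

$$
A(\ell)=1-\frac i2\int_0^\ell Q|f|^2+O(\varsigma^2),\qquad B(\ell)=\frac i2\int_0^\ell Qf^2+O(\varsigma^2).
$$

By the assumptions, these integrals equal $\int_0^\ell Q$ and $\int_{s_0}^\ell Qe^{2i\chi}$, up to $O(\varsigma^2)$. In the second we integrate by parts, and then do so again in the term containing $Q'$. The boundary terms are $O(\varsigma^2)$ and the remaining integrands are $O(\varsigma^2/s^2)$. Hence $B(\ell)=O(\varsigma^2)$, and at $s=\ell$

$$
(v,v')=(f,f')\exp\left(-\frac i2\int_0^\ell Q\right)+O(\varsigma^2). \tag{45}
$$

We apply this to (11) with $\varsigma=\sigma_c$ and $\ell=\xi_m$. Assumption 1 is (15). On $\frac12\le y\le1$, the functions $\sigma/\sigma_c$ and $\sigma_c\xi/(1-y)$ have four bounded $y$-derivatives and equal $1$ at $y=1$. The poles in $Q$ therefore cancel, and $Q/\sigma_c^2$ is bounded together with its first two $y$-derivatives. Since $\partial_\xi=-\sigma\partial_y$, assumptions 2 and 3 follow. The complex conjugate of (45) is (23).

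## Appendix B: Late time comparison with the ordinary theory

Let $N=\ln a$ and $j=k/(aH)$, so that $d\ln j/dN=-(1-\epsilon)$. The phases without and with the cutoff are

$$
x(N)=\int_N^\infty j\,dN,\qquad\theta(N)=\int_N^\infty j\,\frac{e^{y^2/2}}{1-y^2}\,dN,
$$

and $j\le x\le j/(1-\epsilon_0)$. The ordinary theory has $Z_0=a^2k$ and $U_0=G(N)=\epsilon/j^2$. The first three $N$-derivatives of $G$ are $O(j^{-2})$. Thus $U_0$, $xU_0'$ and $x^2U_0''$ are $O(x^{-2})$, and the Liouville–Green estimate [18, Ch. 6] gives (24). This is assumption 1 for $h$, with $s_0$ large enough.

We now restrict to $y\le\frac12$. Write $F\in[g]$ if $F$ and its first two $N$-derivatives are $O(g)$. From $dy/dN=-y/(1-y^2)$ we obtain $\ln(\theta/x)\in[y^2]$.

To compare the two theories at equal phase, define $\tilde N$ by $x(\tilde N)=\theta(N)$. The derivative of $\ln x$ lies between $-1$ and $-(1-\epsilon_0)$, and its next two derivatives are bounded. Hence $\tilde N-N\in[y^2]$. Since $\sigma^2=y^2e^{-y^2}/j^2$, equation (10) gives

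$$
R=\big(U-G(N)\big)+\big(G(N)-G(\tilde N)\big)\in[\sigma^2].
$$

As $|d\theta/dN|$ is comparable to $\theta$, this is assumption 2 for $R$, with $\varsigma=\sigma_c$.

For $x\le s_0$ we use the freezing of the ordinary mode $(\Phi_0,\Pi_0)$. Let $Z_1$ and $H_1$ be the values of $Z_0$ and $H$ at $x=s_0$. Because $jZ_0=k^2a/H$ grows at least as fast as $a$, we have $\int_x^{s_0}Z_0\,dx\le xZ_0$ and $Z_1=O(xZ_0)$. Gronwall's inequality, applied to (7), then shows that $\Phi_0$ converges as $x\to0$ and that

$$
\Phi_0=O\big(Z_1^{-1/2}\big),\qquad\Pi_0=O\big(xZ_0Z_1^{-1/2}\big).
$$

Consequently $|h|^2=O(H_1^2/H^2)$ and $|R||h|^2=O(\sigma_c^2)$. This is assumption 3.

Let $\sqrt2\,v_A$ be the solution of Appendix A for $f=h$ and $Q=R$. Then (45) gives (25).

It remains to identify the frozen amplitude of $v_A$. At equal phase, $\ln(Z/Z_0)\in[y^2]$. By (8), the field belonging to $v_A$ is therefore

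$$
\Phi=\big(1+O(y^2)\big)\big(A\Phi_0+B\bar\Phi_0\big)+O\!\left(\frac{y^2|\Pi_0|}{xZ_0}\right).
$$

Since $(A,B)\to(1,0)$ at late times, $\Phi$ has the same limit as $\Phi_0$.

## Appendix C: The canonical spectrum for power-law inflation

Without a cutoff, the solution corresponding to (35) is

$$
v_B=\frac{2^{1-\alpha}\zeta^{\alpha/2}}{\Gamma(\alpha)}\sqrt r\,K_\alpha(\zeta^{1/2}r)=r^{1/2-\alpha}-m_Br^{1/2+\alpha}+\dots
$$

For $t\le1$, the definition of $r$ gives

$$
\frac{(1-\epsilon)Sr}{t}=1+\frac{\epsilon t^2}{3-\epsilon}+O(t^4),\qquad t=\sigma_*\big[(1-\epsilon)r\big]^{\alpha+1/2}\big(1+O(t^2)\big).
$$

Inserting this in (33), we obtain

$$
V-\frac{\alpha^2-\frac14}{r^2}=q\,\sigma_*^2\big[(1-\epsilon)r\big]^{2\alpha-1}\left[1+O(\sigma_*^2r^{2\alpha+1})\right],
$$

where

$$
q=15+6\epsilon+\frac{2\epsilon^2}{3-\epsilon}=\frac{(15-4\epsilon)(3+\epsilon)}{3-\epsilon}.
$$

Let $\omega(t)$ be smooth, equal to $1$ for $t\le\frac12$ and to $0$ for $t\ge1$. Put $F=(-\partial_r^2+V+\zeta)(\omega v_B)$. Where $\omega$ varies, $r$ is of order $1/\sigma_0$ and $v_B$ is exponentially small. Hence $\|F\|=O(\sigma_*^2)$.

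By uniqueness, $v_E=\omega v_B-(T+\zeta)^{-1}F$. The resolvent has norm at most $1$, because $\operatorname{Re}\zeta>0$. The Wronskian argument used in (36) now gives

$$
2\alpha(m-m_B)=\int Fv_E\,dr=q\,\sigma_*^2(1-\epsilon)^{2\alpha-1}\int_0^\infty r^{2\alpha-1}v_B^2\,dr+O(\sigma_*^4).
$$

After a rotation of the contour, the last integral is $4^{1-\alpha}\zeta^{-1/2}I/\Gamma(\alpha)^2$, where [20]

$$
I=\int_0^\infty s^{2\alpha}K_\alpha(s)^2\,ds=\frac\pi4\,\frac{\Gamma(2\alpha+\frac12)\,\Gamma(\alpha+\frac12)}{\Gamma(\alpha+1)}.
$$

The phase $\zeta^{-1/2}$ cancels the factor $e^{-i\pi\epsilon/2}$ in (38), and $m=m_B$ would give $P_E=P_0$. Therefore

$$
\frac{P_0}{P_E}=1+\frac{2qI}{\pi}(1-\epsilon)^{2\alpha-1}\sigma_*^2+O(\sigma_*^4),
$$

which establishes (44).
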